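\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}

\title[Non-uniqueness of normalized ground states]{A short proof of the non-uniqueness of normalized NLS ground states on metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dovetta proved that on every compact metric graph, and on several noncompact ones, the nonlinear Schr\"odinger energy with power $p$ slightly below $6$ has two ground states with equal mass and different Lagrange multipliers. We give a short proof of these results, which needs neither action ground states nor a blow-up analysis. On compact graphs it is self-contained and elementary, and it also shows that the two multipliers differ by at least a constant times $1/(6-p)$.
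\end{abstract}

\maketitle

\section{Introduction and main results}

This note gives an elementary proof that normalized ground states of the nonlinear Schr\"odinger (NLS) equation on metric graphs fail to be unique near the $L^2$-critical power.

\smallskip
Let $\G$ be a connected metric graph. For $p\in(2,6]$ and $\mu>0$, set
\[
E_p(u):=\frac12\|u'\|_2^2-\frac1p\|u\|_p^p,\qquad \EE_{p,\G}(\mu):=\inf_{u\in H^1_\mu(\G)}E_p(u),
\]
where $H^1_\mu(\G):=\{u\in H^1(\G):\|u\|_2^2=\mu\}$. A minimizer $u$ is called an \emph{energy ground state}, or just a \emph{ground state}, of mass $\mu$. On each edge it is a classical solution of
\begin{equation}\label{eq:nls}
u''+|u|^{p-2}u=\lambda u,\qquad\text{with}\quad\lambda=\LL_p(u):=\frac{\|u\|_p^p-\|u'\|_2^2}{\|u\|_2^2}.
\end{equation}
We call $\lambda$ the \emph{multiplier} of $u$. Let $\Lambda^-_{p,\G}(\mu)$ and $\Lambda^+_{p,\G}(\mu)$ be the infimum and the supremum of the multipliers of the ground states of mass $\mu$, and let
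\[
Z_{p,\G}:=\big\{\mu>0:\Lambda^-_{p,\G}(\mu)<\Lambda^+_{p,\G}(\mu)\big\}.
\]

Dovetta, Serra and Tilli \cite{DST20} showed that $Z_{p,\G}$ is at most countable, and built graphs for which it is not empty. Agostinho, Correia and Tavares \cite{ACT} then found that it is not empty, for $p$ close to $6$, on the line with one pendant attached. Dovetta \cite{D25} discovered that this is a general phenomenon. The theorems below are his, except for the bounds \eqref{eq:jump}; our contribution is their proof. The main one concerns compact graphs, i.e.\ graphs with finitely many edges, all bounded.

\begin{theorem}\label{thm:compact}
If $\G$ is compact, then $Z_{p,\G}$ is non-empty for all $p$ in some interval $[p_\G,6)$. More precisely, there are $a,b>0$, depending only on $\G$, such that each $p\in[p_\G,6)$ admits a mass $\mu_p$ with
\begin{equation}\label{eq:jump}
\Lambda^-_{p,\G}(\mu_p)<a<\frac b{6-p}<\Lambda^+_{p,\G}(\mu_p).
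\end{equation}
\end{theorem}

Four noncompact graphs with finitely many edges are treated in \cite{D25}. The \emph{tadpole} is a loop attached to a half-line. The \emph{signpost} is a bounded edge carrying a loop at one end and two half-lines at the other. The \emph{2-fork} and the \emph{3-fork} consist of two or three pendants and one half-line, all issuing from one vertex. The lengths of the bounded edges are arbitrary.

\begin{theorem}\label{thm:noncomp}
If $\G$ is a tadpole, a signpost, a 2-fork or a 3-fork, then $Z_{p,\G}$ is non-empty for all $p$ in some interval $[p_\G,6)$.
\end{theorem}

The last example is the \emph{ladder}, made of two parallel lines joined by equally spaced rungs of equal length.

\begin{theorem}\label{thm:per}
If $\G$ is a ladder, then $Z_{p,\G}$ is non-empty for all $p$ in some interval $[p_\G,6)$.
\end{theorem}

The proofs in \cite{D25} pass through \emph{action ground states}, the minimizers of $E_p(v)+\frac\lambda2\|v\|_2^2$ on the Nehari manifold $\{v\neq0:\LL_p(v)=\lambda\}$. One shows that at $p=6$ their mass is not a monotone function of $\lambda$, transfers this to $p<6$, and returns to the energy by means of \cite{DST23}. This requires the differentiability properties of the action level, the existence theory at $p=6$, and a blow-up analysis that identifies the limiting soliton and gives the action level up to an exponentially small error. The same scheme has since been applied to polygons \cite{DST26} and to nodal solutions \cite{DG}.

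We work directly with energy ground states at $p<6$, and prove for all $p\in[p_\G,6)$ that
\begin{equation}\label{P}
\text{some }\lambda\geq1\text{ is not the multiplier of any ground state of }E_p,\text{ of any mass.}\tag{P}
\end{equation}
Since the set of masses is connected, \eqref{P} forces $Z_{p,\G}\neq\emptyset$. On a compact graph, the reason for \eqref{P} is the following. If $1\ll\lambda\ll1/(6-p)$, a Pohozaev identity shows that a ground state with multiplier $\lambda$ has energy close to zero, while its mass is bounded away from zero. The constant function with the same mass then has lower energy. We never need to know where the ground state concentrates, or what its profile is.

The proof of Theorem \ref{thm:compact} quotes no result on ground states. Theorems \ref{thm:noncomp}--\ref{thm:per} use the existence theory of \cite{AST,AST2,ASTcmp,D19}, on which \cite{D25} also rests, and we state what we need from it along the way. Property \eqref{P} also gives the remaining theorem of \cite{D25}.

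\begin{theorem}\label{thm:action}
Let $\G$ and $p_\G$ be as in one of Theorems \ref{thm:compact}--\ref{thm:per}, and let $p\in[p_\G,6)$. Then some action ground state is not an energy ground state.
\end{theorem}

Indeed, on these graphs an action ground state $v$ exists for every $\lambda>0$, by the direct method if $\G$ is compact and by \cite[Section 4 and Theorem 1.7]{DDGST} otherwise. It satisfies $\LL_p(v)=\lambda$, so it suffices to take $\lambda$ as in \eqref{P}.

\smallskip
Section \ref{sec:prel} contains a priori bounds and the connectedness argument. Section \ref{sec:est} proves the energy estimate, from which Theorem \ref{thm:compact} is deduced in Section \ref{sec:comp}. Sections \ref{sec:half} and \ref{sec:per} treat the noncompact graphs.

\medskip
\noindent{\bf Notation.} We write $\|\cdot\|_q$ for the norm of $L^q(\G)$ and $|\cdot|$ for length, and we fix $\ell\in(0,1]$ such that every edge has length at least $\ell$. If $u$ is a ground state, so is $|u|$, with the same multiplier. We therefore take all ground states to be non-negative.

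\section{Preliminaries on energy ground states}\label{sec:prel}

For $u\in H^1_\mu(\G)$ and a bounded interval $I$ inside an edge, the fundamental theorem of calculus gives
\begin{equation}\label{eq:loc}
\max_I u^2\leq\frac1{|I|}\int_Iu^2\,dx+2\int_I|uu'|\,dx.
\end{equation}
Consequently,
\begin{equation}\label{eq:GN}
\|u\|_\infty^2\leq\frac\mu\ell+2\sqrt\mu\,\|u'\|_2,\qquad\|u\|_p^p\leq\mu\|u\|_\infty^{p-2}.
\end{equation}
For fixed $p<6$, the resulting bound on $\|u\|_p^p$ is subquadratic in $\|u'\|_2$. Hence a sequence with bounded mass and energy bounded above is bounded in $H^1(\G)$.

In Sections \ref{sec:prel}--\ref{sec:est} we assume that $p\in[4,6)$ and that $\G$ has the following property.
\begin{itemize}
\item[(C)] For all $p\in[4,6)$ and $\mu>0$ we have $\EE_{p,\G}(\mu)<0$, and every non-negative minimizing sequence has a subsequence that, up to isometries of $\G$, converges strongly in $H^1(\G)$.
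\end{itemize}
In particular, ground states exist for every mass. Compact graphs satisfy (C). Indeed, nonzero constants have negative energy, and a minimizing sequence has a subsequence converging weakly in $H^1(\G)$ and uniformly. The limit is a minimizer by lower semicontinuity. The norms of the derivatives then converge, so the convergence is strong.

\begin{lemma}\label{lem:bounds}
There is $K\geq1$, depending only on $\ell$, such that every ground state $u$ of mass $\mu$ and multiplier $\lambda$ satisfies
\begin{itemize}
\item[(i)] $\|u'\|_2^2\leq\lambda\mu\leq\|u\|_p^p\leq2\lambda\mu$ and $pE_p(u)\geq-\lambda\mu$;
\item[(ii)] $\mu\leq K\max\{1,\lambda\}^{6-p}$;
\item[(iii)] $\|u\|_\infty\geq1$ and $\mu\geq\ell/3$, if $\lambda\geq1$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\|u\|_p^p=\|u'\|_2^2+\lambda\mu$ and $p\geq4$, part (i) follows from
\[
0>pE_p(u)=\Big(\frac p2-1\Big)\|u'\|_2^2-\lambda\mu\geq\|u'\|_2^2-\lambda\mu.
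\]

For (ii), fix $\varphi\in H^1_0(0,\ell)$ with $\|\varphi\|_2=1$. As $\ell\leq1$, H\"older's inequality gives $\|\varphi\|_p\geq1$. Let $k:=\max\{1,\sqrt\lambda\}$, and place $v(x):=\sqrt{\mu k}\,\varphi(kx)$ on an edge, extended by zero. Then $v\in H^1_\mu(\G)$, so
\[
-\mu k^2\leq pE_p(u)\leq pE_p(v)\leq3\mu k^2\|\varphi'\|_2^2-\mu(\mu k)^{\frac{p-2}2}.
\]
Thus $(\mu k)^{\frac{p-2}2}\leq Kk^2$ with $K:=1+3\|\varphi'\|_2^2$. This gives $\mu\leq Kk^{\frac{6-p}{p-2}}$, and (ii) follows.

If $\lambda\geq1$, then (i) and \eqref{eq:GN} give $\|u\|_\infty^{p-2}\geq\lambda\geq1$. Hence $\|u\|_\infty\geq1$ and
\[
\sqrt\lambda\leq\|u\|_\infty^2\leq\frac\mu\ell+2\mu\sqrt\lambda\leq\frac{3\mu}\ell\sqrt\lambda.\qedhere
\]
\end{proof}

The next lemma shows that \eqref{P} implies $Z_{p,\G}\neq\emptyset$. It is a form of the observation, used in \cite[Section 4]{D25}, that the multipliers fill $(0,\infty)$ when $Z_{p,\G}$ is empty.

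\begin{lemma}\label{lem:conn}
Let $1\leq\lambda_1\leq\lambda_2$, and suppose that no ground state of $E_p$ has multiplier in $[\lambda_1,\lambda_2]$. Then $\Lambda^-_{p,\G}(\mu)<\lambda_1$ and $\Lambda^+_{p,\G}(\mu)>\lambda_2$ for some $\mu>0$.
\end{lemma}

\begin{proof}
Let $A$ be the set of masses of ground states with multiplier at most $\lambda_1$, and $B$ the set of masses of ground states with multiplier at least $\lambda_2$. Then $A\cup B=(0,\infty)$. Small masses belong to $A$ by Lemma \ref{lem:bounds}(iii), and large masses belong to $B$ by Lemma \ref{lem:bounds}(ii).

Both sets are closed in $(0,\infty)$. Indeed, let $u_n$ be ground states of masses $\mu_n\to\mu>0$. They are bounded in $H^1(\G)$, so for each $v\in H^1_\mu(\G)$
\[
E_p\big(\sqrt{\mu/\mu_n}\,u_n\big)=E_p(u_n)+o(1)\leq E_p\big(\sqrt{\mu_n/\mu}\,v\big)+o(1)=E_p(v)+o(1).
\]
Thus $\sqrt{\mu/\mu_n}\,u_n$ is a minimizing sequence at mass $\mu$. By (C), a subsequence of $\LL_p(u_n)$ converges to the multiplier of a ground state of mass $\mu$.

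Since $(0,\infty)$ is connected, there is $\mu\in A\cap B$. The inequalities are strict because $\lambda_1$ and $\lambda_2$ are not multipliers.
\end{proof}

\section{An energy estimate near the $L^2$-critical power}\label{sec:est}

The following proposition is the core of the argument. It starts from the Pohozaev identity obtained by integrating the first integral of \eqref{eq:nls} over each edge; see \cite[Proposition 3.1]{CGJT} for an identity of this kind. The remainder is controlled by the usual comparison argument for exponential decay, which also appears in \cite[Section 3]{D25}. Here we need it at just one point of each edge, and the pigeonhole principle supplies that point.

\begin{proposition}\label{prop:est}
Let $\G$ have finitely many edges, and let $L$ be the total length of the bounded ones. There are $\delta>0$ and $\lambda_0\geq1$, depending only on $\ell$, such that every ground state $u$ with multiplier $\lambda\in[\lambda_0,1/(6-p)]$ has mass $\mu\in[\ell/3,2K]$ and satisfies
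\begin{equation}\label{eq:est}
-E_p(u)\leq K(6-p)\lambda+L\lambda^{3/2}e^{-\delta\sqrt\lambda}.
\end{equation}
\end{proposition}

\begin{proof}
Fix an integer $N\geq16K$, and set $\delta:=\ell/(2N)$ and $\lambda_0:=(4K/\delta)^2\geq16$. Since $\lambda^{6-p}\leq\lambda^{1/\lambda}\leq2$, Lemma \ref{lem:bounds} gives
\begin{equation}\label{eq:window}
\frac\ell3\leq\mu\leq2K,\qquad\|u\|_p^p\leq4K\lambda,\qquad\int_\G|uu'|\,dx\leq2K\sqrt\lambda.
\end{equation}

\smallskip
\emph{Step 1: the Pohozaev identity.} By \eqref{eq:nls}, the function $\lambda u^2-|u'|^2-\frac2pu^p$ is equal to a constant $h_e$ on each edge $e$. It is integrable, so $h_e=0$ on half-lines. Integrating over $\G$ and using $\lambda\mu=\|u\|_p^p-\|u'\|_2^2$, we get
\[
\sum_{e\text{ bounded}}|e|\,h_e=\Big(1-\frac2p\Big)\|u\|_p^p-2\|u'\|_2^2,
\]
that is,
\begin{equation}\label{eq:poh}
-4E_p(u)=\frac{6-p}p\,\|u\|_p^p+\sum_{e\text{ bounded}}|e|\,h_e.
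\end{equation}

\smallskip
\emph{Step 2: an upper bound for $h_e$.} The edge $e$ contains $N$ non-overlapping intervals of length $2\delta$. By \eqref{eq:window}, on one of them, say $I=[x_0-\delta,x_0+\delta]$, we have $\int_I|uu'|\,dx\leq\sqrt\lambda/8$. Then \eqref{eq:loc} yields
\[
\max_Iu^2\leq\frac K\delta+\frac{\sqrt\lambda}4\leq\frac{\sqrt\lambda}2.
\]
Hence $u^{p-2}\leq1+u^4\leq\frac34\lambda$ on $I$, and so $u''\geq\frac\lambda4u$ there. By the maximum principle,
\[
u(x)\leq\lambda^{1/4}\,\frac{\cosh\big(\sqrt\lambda\,(x-x_0)/2\big)}{\cosh\big(\sqrt\lambda\,\delta/2\big)}\qquad\text{on }I.
\]
Therefore $h_e\leq\lambda u(x_0)^2\leq4\lambda^{3/2}e^{-\delta\sqrt\lambda}$. Inserting this and \eqref{eq:window} into \eqref{eq:poh} gives \eqref{eq:est}.
\end{proof}

\section{Proof of Theorem \ref{thm:compact}}\label{sec:comp}

Let $\G$ be compact, so that $L=|\G|\geq\ell$. Testing with the constant $\sqrt{\mu/L}$, for all $p\in[4,6)$ and $\mu\geq\ell/3$ we have
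\begin{equation}\label{eq:const}
-\EE_{p,\G}(\mu)\geq\frac Lp\Big(\frac\mu L\Big)^{p/2}\geq\frac L6\Big(\frac\ell{3L}\Big)^3=:\eta.
\end{equation}
Choose $a\geq\lambda_0$ such that $L\lambda^{3/2}e^{-\delta\sqrt\lambda}<\eta/2$ for all $\lambda\geq a$. Set $b:=\min\{1,\eta/(2K)\}$, and take $p_\G\in[4,6)$ with $a<b/(6-p_\G)$.

Let $p\in[p_\G,6)$. By Proposition \ref{prop:est}, a ground state $u$ with multiplier in $[a,b/(6-p)]$ would have mass at least $\ell/3$ and $-E_p(u)<\eta$. This contradicts \eqref{eq:const}. So no multiplier lies in that interval, and Lemma \ref{lem:conn} gives \eqref{eq:jump}.\qed

\section{Noncompact graphs with finitely many edges: proof of Theorem \ref{thm:noncomp}}\label{sec:half}

By Lemma \ref{lem:conn}, it suffices to check (C), and then \eqref{P} for all $p$ close to $6$. We first collect three known facts. Let $\mu_\R:=\sqrt3\pi/2$ be the critical mass of the line.

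\smallskip
\emph{Comparison with the line.} On each of the four graphs,
\begin{equation}\label{eq:strict}
\EE_{p,\G}(\mu)<\EE_{p,\R}(\mu)<0\quad\text{for }p<6,\ \mu>0,\qquad\qquad\EE_{6,\G}(\mu_\R)<\EE_{6,\R}(\mu_\R)=0.
\end{equation}
This follows from the cut-and-paste method of \cite[Section 3]{AST2}, which we recall. Let $\phi$ be the even ground state on $\R$ with the given power and mass. Its two pieces over $\pm[s,t)$, with $0<s<t\leq\infty$, can be \emph{merged} into the single piece $x\mapsto\phi(s+x/2)$, $0\leq x<2(t-s)$. This preserves the $L^q$ norms and strictly lowers the kinetic energy.
\begin{itemize}
\item On a tadpole with loop of length $2s$, put $\phi|_{[-s,s]}$ on the loop and the merged tails on the half-line. Cutting the loop at one point gives the 2-fork.
\item On a signpost, treat the loop in the same way, put the merged pieces over $\pm[s,t)$ on the other bounded edge, and put the remaining tails on the two half-lines.
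\item On a 3-fork, treat two pendants as for the 2-fork. Put one copy of $\phi|_{[s,t]}$ on the third pendant and one at the start of the half-line, followed by the merged remaining tails.
\end{itemize}
If $p<6$ and $\EE_{p,\G}(\mu)<\EE_{p,\R}(\mu)$, every minimizing sequence has a strongly convergent subsequence \cite[Theorem 3.2 and proof of Theorem 3.3]{AST2}. Hence (C) holds.

\smallskip
\emph{A Gagliardo--Nirenberg inequality.} On the line, $\|v\|_6^6\leq3\mu_\R^{-2}\|v\|_2^4\|v'\|_2^2$. By symmetric rearrangement \cite[Proposition 3.1]{AST}, the same holds for any non-negative $v\in H^1(\G)$ that takes each value in $(0,\max v)$ at least twice. Following \cite[Section 4]{ASTcmp}, we apply this to the first term of $u=(u-\tau)^++\min\{u,\tau\}$. We find that, if $0\leq u\in H^1_\mu(\G)$ takes each value in $(\tau,\max u)$ at least twice, then
\begin{equation}\label{eq:trunc}
\|u\|_6\leq\Big(\frac{3\mu^2}{\mu_\R^2}\|u'\|_2^2\Big)^{1/6}+(\tau^4\mu)^{1/6}.
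\end{equation}

\smallskip
\emph{Non-existence at $p=6$.} By \cite[Section 2 and Theorem 3.1]{ASTcmp}, the forks have the following property, with $m=\mu_\R/2$.
\begin{itemize}
\item[(N)] The level $\EE_{6,\G}(\mu)$ equals $0$ for $0<\mu\leq m$ and $-\infty$ for $\mu>m$, and it is never attained.
\end{itemize}

\smallskip
We also note that, on any graph, testing with $\sqrt{\mu_n/\mu}\,v$ for $v\in H^1_\mu(\G)$ gives
\begin{equation}\label{eq:usc}
\limsup_{n\to\infty}\EE_{p_n,\G}(\mu_n)\leq\EE_{6,\G}(\mu)\qquad\text{whenever }p_n\to6,\ \mu_n\to\mu>0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:noncomp} for the tadpole and the signpost]
We claim that $(6-p)^{-1/2}$ is not a multiplier when $p$ is close to $6$. Otherwise, there are $p_n\to6^-$ and ground states $u_n$ of $E_{p_n}$ with masses $\mu_n$ and multipliers $\lambda_n=(6-p_n)^{-1/2}$. By Proposition \ref{prop:est}, along a subsequence $\mu_n\to\mu>0$ and $\EE_{p_n,\G}(\mu_n)\to0$. Thus $\EE_{6,\G}(\mu)\geq0$ by \eqref{eq:usc}. Since $E_6(tv)\leq t^2E_6(v)$ for $t\geq1$, \eqref{eq:strict} forces $\mu<\mu_\R$.

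As $\G$ has no pendant, two arcs of length $\ell/3$, disjoint except for their origin, issue from a maximum point of $u_n$. On each of them $\min u_n^2\leq3\mu_n/\ell$. So \eqref{eq:trunc} applies to $u_n$, with $\tau$ independent of $n$. Set $P_n:=\|u_n\|_{p_n}^{p_n}\geq\lambda_n\mu_n\to\infty$. We have $P_n\leq\mu_n+\|u_n\|_6^6$ and, the energy being negative, $\|u_n'\|_2^2\leq2P_n/p_n$. Hence
\[
(P_n-\mu_n)^{1/6}\leq\Big(\frac6{p_n}\,\frac{\mu_n^2}{\mu_\R^2}\,P_n\Big)^{1/6}+O(1).
\]
Dividing by $P_n^{1/6}$ gives $\mu\geq\mu_\R$ in the limit, a contradiction.
\end{proof}

On the forks and on the ladder, the omitted multiplier will be $\lambda=1$. Both cases rest on the next lemma.

\begin{lemma}\label{lem:zero}
Let $\G$ satisfy {\rm(C)} and {\rm(N)}. Let $p_n\to6^-$, and let $u_n$ be a ground state of $E_{p_n}$ with multiplier $1$ and mass $\mu_n$. Then $(u_n)_n$ is bounded in $H^1(\G)$ and, along a subsequence,
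\[
\mu_n\to\mu\in(0,m],\qquad\|u_n\|_6^6=\|u_n'\|_2^2+\mu+o(1),\qquad u_n\to0\ \text{ locally uniformly}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:bounds}, $\ell/3\leq\mu_n\leq K$, $\|u_n'\|_2^2\leq K$ and $E_{p_n}(u_n)\geq-K$. Along a subsequence, $\mu_n\to\mu>0$ and $u_n\to u$ weakly in $H^1(\G)$ and locally uniformly. By \eqref{eq:usc}, $\EE_{6,\G}(\mu)$ is finite, so $\mu\leq m$.

The $u_n$ are bounded in $L^2(\G)\cap L^\infty(\G)$, and $t^{p_n-2}\to t^4$ uniformly on bounded subsets of $[0,\infty)$. Hence $\|u_n\|_6^6-\|u_n\|_{p_n}^{p_n}\to0$. This gives the formula for $\|u_n\|_6^6$, and also $\limsup_nE_6(u_n)\leq0$.

Suppose that $u\not\equiv0$. Then $\|u_n-u\|_2^2\to\mu-\|u\|_2^2<m$, so $E_6(u_n-u)\geq0$ for large $n$ by (N). Weak convergence and the Brezis--Lieb lemma \cite{BL} give
\[
E_6(u)=E_6(u_n)-E_6(u_n-u)+o(1)\leq o(1).
\]
As $0<\|u\|_2^2\leq m$, the function $u$ attains the level $\EE_{6,\G}(\|u\|_2^2)=0$, contrary to (N).
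\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noncomp} for the forks]
Suppose that $1$ is a multiplier for a sequence $p_n\to6^-$, and let $u_n$ be as in Lemma \ref{lem:zero}. The maximum $\tau_n$ of $u_n$ over the pendants tends to zero, and each value in $(\tau_n,\max u_n)$ is taken at least twice on the half-line. Since $\mu\leq\mu_\R/2$, \eqref{eq:trunc} yields
\[
\|u_n'\|_2^2+\mu+o(1)=\|u_n\|_6^6\leq\frac34\|u_n'\|_2^2+o(1),
\]
which is impossible because $\mu>0$.
\end{proof}

\section{$\Z$-periodic graphs: proof of Theorem \ref{thm:per}}\label{sec:per}

The ladder satisfies (C), the isometries being its translations, by \cite[Theorem 1.1 and Proposition 3.1]{D19}. It satisfies (N) with $m=\mu_\R$ by \cite[Theorem 1.2(i)]{D19}.

Suppose that $1$ is the multiplier of a ground state $u_n$ of $E_{p_n}$, with $p_n\to6^-$. After a translation, each $u_n$ attains its maximum in a fixed cell of the ladder. This maximum is at least $1$ by Lemma \ref{lem:bounds}(iii), whereas a subsequence tends to zero locally uniformly by Lemma \ref{lem:zero}. This contradiction proves \eqref{P} for all $p$ close to $6$, and Lemma \ref{lem:conn} concludes the proof.\qed

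\begin{thebibliography}{99}

\bibitem{AST} R. Adami, E. Serra, P. Tilli, \emph{NLS ground states on graphs}, Calc. Var. Partial Differential Equations 54 (2015), 743--761.

\bibitem{AST2} R. Adami, E. Serra, P. Tilli, \emph{Threshold phenomena and existence results for NLS ground states on metric graphs}, J. Funct. Anal. 271 (2016), 201--223.

\bibitem{ASTcmp} R. Adami, E. Serra, P. Tilli, \emph{Negative energy ground states for the $L^2$-critical NLSE on metric graphs}, Comm. Math. Phys. 352 (2017), 387--406.

\bibitem{ACT} F. Agostinho, S. Correia, H. Tavares, \emph{Classification and stability of positive solutions to the NLS equation on the $\mathcal T$-metric graph}, Nonlinearity 37 (2024), 025005.

\bibitem{BL} H. Brezis, E. Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. 88 (1983), 486--490.

\bibitem{CGJT} P. Carrillo, D. Galant, L. Jeanjean, C. Troestler, \emph{Infinitely many normalized solutions of $L^2$-supercritical NLS equations on noncompact metric graphs with localized nonlinearities}, arXiv:2403.10959.

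\bibitem{DDGST} C. De Coster, S. Dovetta, D. Galant, E. Serra, C. Troestler, \emph{Constant sign and sign changing NLS ground states on noncompact metric graphs}, Anal. PDE 19 (2026), 203--240; arXiv:2306.12121.

\bibitem{D19} S. Dovetta, \emph{Mass-constrained ground states of the stationary NLSE on periodic metric graphs}, NoDEA Nonlinear Differential Equations Appl. 26 (2019); arXiv:1811.06798.

\bibitem{D25} S. Dovetta, \emph{Nonuniqueness of normalized ground states for nonlinear Schr\"odinger equations on metric graphs}, Proc. Lond. Math. Soc. 130 (2025), e70025; arXiv:2409.04098.

\bibitem{DG} S. Dovetta, L. Guo, \emph{Uniqueness and non-uniqueness of least energy normalized solutions for nonlinear Schr\"odinger equations on compact metric graphs}, arXiv:2608.23710.

\bibitem{DST26} S. Dovetta, E. Serra, L. Tentarelli, \emph{Non-uniqueness of normalized NLS ground states on polygons with homogeneous Neumann boundary conditions}, Discrete Contin. Dyn. Syst. 53 (2026), 263--286.

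\bibitem{DST20} S. Dovetta, E. Serra, P. Tilli, \emph{Uniqueness and non-uniqueness of prescribed mass NLS ground states on metric graphs}, Adv. Math. 374 (2020), 107352.

\bibitem{DST23} S. Dovetta, E. Serra, P. Tilli, \emph{Action versus energy ground states in nonlinear Schr\"odinger equations}, Math. Ann. 385 (2023), 1545--1576.

\end{thebibliography}

\end{document}
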